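\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Miscible Forchheimer Flows in Porous Media]
{Regularity and Uniqueness of Miscible Forchheimer Flows with Full Dispersion in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When two miscible fluids move through a porous medium, the concentration solves a parabolic equation whose diffusion tensor grows linearly with the velocity, while the velocity depends on the concentration. We study this system with the full Bear--Scheidegger tensor and a generalized Forchheimer law, in any dimension $n\ge2$. The highest-order coefficient of the law is assumed to be independent of the concentration, or nearly so. This covers the three-dimensional Darcy--Forchheimer model in the Boussinesq approximation, with arbitrary viscosity ratio, buoyancy and bounded well rates. We prove that weak solutions exist for all time, and that every one of them has H\"older continuous velocity and concentration gradient for positive time. The bounds are uniform as time tends to infinity and do not depend on the initial data. For H\"older continuous initial data, the weak solution is unique and depends Lipschitz continuously on the data and on the Forchheimer polynomial. The proof shows that the speed defines a Muckenhoupt weight on every time slice. It then combines De Giorgi's iteration with a weighted parabolic Sobolev embedding and a change of time that depends on the scale.
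\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The displacement of one fluid by another, miscible with it, is a basic process in oil recovery and groundwater flow \cite{Bear,Peaceman}. It is modeled by an elliptic system for the velocity $u$ and pressure $p$, coupled to a parabolic equation for the concentration $c$ of the invading fluid. The viscosity and density depend on $c$. In the other direction, $c$ is carried by $u$ and spread by the Bear--Scheidegger dispersion tensor $D(u)$, which is comparable to $1+|u|$. For slow flows the momentum equation is Darcy's law. For fast flows it is replaced by Forchheimer's two-term, three-term or power law, and all of these are instances of the generalized Forchheimer equations of \cite{ABHI,HKP}.

Whether this system is globally well-posed in three dimensions is a long-standing question. The obstacle is a circle. To bound $u$ one needs a modulus of continuity for $c$, and the De Giorgi--Nash theory gives such a modulus only once $u$ is bounded. For Darcy's law, weak solutions were constructed by Feng \cite{Feng}, Chen and Ewing \cite{CE}, and Droniou and Talbot \cite{DT}; the uniqueness theorem in \cite{Feng} assumes additional regularity. A related Darcy--convection--diffusion model is studied in the recent paper \cite{KPM}. The result closest to ours concerns density-driven flow with constant viscosity in the plane. That system was analyzed by Cl\'ement, van Duijn and Li \cite{CDL}, and Xu \cite{Xu} obtained global strong solutions by a two-dimensional argument. Error estimates for numerical schemes take the regularity of the solution as a hypothesis, both for Darcy's law \cite{LiSun} and for the Darcy--Forchheimer law \cite{PanRui}. For the latter law with full dispersion, we know of no earlier theorem on global regularity or uniqueness.

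We answer the question for Forchheimer flows, in every dimension. The main example is
\begin{equation}\label{model}
\frac{\mu(c)}{k(x)}\,u+b_F(x)\,|u|u=-\nabla p+\varrho(c)\,\mathbf g ,
\end{equation}
with viscosity $\mu$, permeability $k$, inertial coefficient $b_F>0$, density $\varrho$ and gravity $\mathbf g$. We show that every weak solution is regular for positive time, and that H\"older continuous initial data determine exactly one weak solution. No quantity has to be small. In particular, the viscosity ratio $\max\mu/\min\mu$ is arbitrary, and $b_F$ may be as close to zero as one likes.

The starting point is an idea of Hoang, Kieu and Phan \cite[Lemma 2.4 and Subsection 3.3]{HKP}. To bound the time derivative of the pressure in a single-fluid Forchheimer flow, they read its equation as a linear one with a solution-dependent weight. They then run De Giorgi's iteration \cite{DG} with a parabolic Sobolev embedding in which the weight enters only through its integrals over time slices. Here the weight is $\omega=1+|u|$. Since we need continuity rather than boundedness, the iteration must work with the same constants at every scale. Two further steps achieve this.

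The first is that $\omega^s$ is an $A_2$ weight at each time, for a large exponent $s$, with a constant that is the same for \emph{every measurable} concentration. The reason is that large velocities feel only the highest-order term of the Forchheimer law. Comparison with the limiting equation at large gradients goes back to Chipot and Evans \cite{ChEv}, and our estimate is related to the BMO bounds of DiBenedetto and Manfredi \cite{DM}. The second step deals with the lack of any information on how $\omega$ varies in time. On each ball we use the time integral of the mean of $\omega$ as a new time variable. Cylinders adapted to a weight are familiar from the work of Chiarenza and Serapioni \cite{CS}; the change of time lets us do without a Muckenhoupt condition in $t$.

Our one structural hypothesis is the Leading Coefficient Condition \eqref{LC}. It always holds for \eqref{model}, and it still holds if $b_F$ is multiplied by a density $\varrho(c)$ of small relative variation. It also holds for Darcy's law with constant viscosity, so the groundwater model of \cite{CDL,Xu} is covered in three dimensions. It fails for the pure Darcy law with a large viscosity ratio, and we do not settle that case.

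Section \ref{prelim} contains the model, the notion of weak solution and the weighted embedding. Section \ref{estimates} has three parts. The weight property is proved in Subsection \ref{velsec} (Proposition \ref{weight}), and the H\"older estimate for the concentration in Subsection \ref{consec} (Proposition \ref{holder}). Subsection \ref{gradsec} gives the main existence and regularity result, Theorem \ref{main}. In Section \ref{depend} we obtain uniqueness and structural stability (Theorem \ref{stab}). Two elementary lemmas are collected in the Appendix.

\section{Preliminaries}\label{prelim}

Let $U\subset\R^n$, $n\ge2$, be a bounded, connected, open set with boundary $\Gamma$ of class $C^3$ and outward normal $\nu$. Put $Q=U\times(0,\infty)$ and $Q_T=U\times(0,T)$. We consider the initial boundary value problem (IBVP)
\begin{gather}
g(x,c,|u|)\,u=-\nabla p+f(x,c),\qquad \nabla\cdot u=q_I-q_P\quad\text{in }Q,\label{flow}\\
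\phi(x)\,c_t+u\cdot\nabla c-\nabla\cdot\big(D(x,u)\nabla c\big)=q_I(\hat c-c)\quad\text{in }Q,\label{conc}\\
u\cdot\nu=0,\quad D(x,u)\nabla c\cdot\nu=0\quad\text{on }\Gamma\times(0,\infty),\qquad c(\cdot,0)=c_0.\label{BC}
\end{gather}
Here $\phi$ is the porosity, $f$ the body force, $q_I$ and $q_P$ the injection and production rates, and $\hat c$ the injected concentration. The Forchheimer polynomial is
\[
g(x,c,\xi)=\sum_{j=0}^N a_j(x,c)\,\xi^{\alpha_j},\qquad N\ge0,\quad 0=\alpha_0<\alpha_1<\dots<\alpha_N,
\]
with real exponents. We write $\vec a=(a_0,\dots,a_N)$ and $q=q_I-q_P$. The following assumptions are in force throughout, with some fixed $\beta_0\in(0,1)$.

\begin{itemize}
\item[(A1)] The functions $a_j\ge 0$ and $f$ are Lipschitz on $\bar U\times[0,1]$, and $a_0,a_N>0$ there. The function $\phi$ is Lipschitz and positive on $\bar U$.
\item[(A2)] The matrix $D(x,v)$ is symmetric and Lipschitz on bounded subsets of $\bar U\times\R^n$. For some $d_0\ge1$,
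\[
d_0^{-1}(1+|v|)I\le D(x,v)\le d_0(1+|v|)I .
\]
\item[(A3)] The functions $\hat c$ and $c_0$ are measurable with values in $[0,1]$. The rates $q_I,q_P\ge0$ are bounded and measurable, $\int_Uq(t)\,dx=0$, and $q$ is uniformly $\beta_0$-H\"older continuous from $[0,\infty)$ to $L^1(U)$.
\end{itemize}
Assumption (A2) holds for the Bear--Scheidegger tensor
\begin{equation}\label{BS}
D(x,v)=\phi(x)\Big(d_mI+d_t|v|I+(d_l-d_t)\frac{v\otimes v}{|v|}\Big),\qquad d_m,d_l,d_t>0 .
\end{equation}

The \textbf{Leading Coefficient Condition} is
\begin{equation}\label{LC}
a_N(x,c)\le(1+\delta_0)\,a_N(x,c')\quad\text{for all }x\in\bar U,\ c,c'\in[0,1],\tag{\textbf{LC}}
\end{equation}
where $\delta_0>0$ depends only on $n$ and $\alpha_N$ and is fixed in \eqref{choice}. It puts no restriction on $a_0,\dots,a_{N-1}$, or on the dependence of $a_N$ on $x$.

\begin{notation}
We use the exponents
\[
m=2+\alpha_N\ge2,\qquad \sigma=\frac m{m-1}\in(1,2],\qquad s=nm\ge n+2 .
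\]
By the \emph{structure} we mean $n$, $U$, $\beta_0$, the exponents $\alpha_j$, and the upper, lower, Lipschitz and H\"older bounds in (A1)--(A3). Constants $C$ depend only on the structure unless we say otherwise. The mean of $\psi$ over a set $E$ is $\av{\psi}_E$, and $U_r(x)=U\cap B_r(x)$. H\"older spaces on space-time sets refer to the Euclidean distance.
\end{notation}

There is $r_U\in(0,1]$ such that $U_r(x)$ is star-shaped with respect to a ball of radius $r/8$ whenever $x\in\bar U$ and $r\le r_U$. Hence $|U_r(x)|\ge r^n/C$, and the scale-invariant Poincar\'e and Sobolev inequalities hold on these sets with uniform constants.

Let $G(x,c,v)=g(x,c,|v|)v$. For $\alpha\ge0$ one has the standard inequality
\begin{equation}\label{mono0}
(|v|^\alpha v-|v'|^\alpha v')\cdot(v-v')\ge\max\Big\{2^{-\alpha}|v-v'|^{\alpha+2},\ \tfrac12(|v|^\alpha+|v'|^\alpha)|v-v'|^2\Big\}.
\end{equation}
It gives the monotonicity
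\begin{equation}\label{mono}
\big(G(x,c,v)-G(x,c,v')\big)\cdot(v-v')\ge C^{-1}(1+|v|+|v'|)^{m-2}|v-v'|^2 .
\end{equation}
We first solve \eqref{flow} at a fixed time.

\begin{lemma}\label{elliptic}
Let $c:U\to[0,1]$ be measurable and let $q=q(t)$ for some $t$. There is a unique pair $u\in L^m(U;\R^n)$, $p\in W^{1,\sigma}(U)$ such that $\int_Up\,dx=0$, $G(x,c,u)=-\nabla p+f(x,c)$ a.e., and
\begin{equation}\label{div}
\int_Uu\cdot\nabla\psi\,dx=-\int_Uq\psi\,dx\quad\text{for all }\psi\in W^{1,\sigma}(U).
\end{equation}
It satisfies $\|u\|_{L^m}+\|p\|_{W^{1,\sigma}}\le C$. If $(u',p')$ corresponds to $c'$, $q'$ and coefficients $\vec a'$, then
\begin{multline}\label{pert}
\int_U\big(|u-u'|^2+|u-u'|^m\big)dx\le C\int_U|q-q'|\,|p-p'|\,dx\\
+C\int_U\big(|c-c'|+\|\vec a-\vec a'\|_{L^\infty}\big)(1+|u|)^{m-1}|u-u'|\,dx .
\end{multline}
\end{lemma}

\begin{proof}
The fields satisfying \eqref{div} form a closed affine subspace of $L^m$. It is nonempty by Poincar\'e's inequality and the Hahn--Banach theorem. Let $u$ minimize on it the strictly convex, coercive functional
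\[
\int_U\Big(\sum_j\frac{a_j(x,c)}{\alpha_j+2}|u|^{\alpha_j+2}-f(x,c)\cdot u\Big)dx .
\]
Then $G-f\in L^\sigma$ annihilates every field that annihilates the closed subspace $\nabla W^{1,\sigma}(U)$ of $L^\sigma$. So $G-f=-\nabla p$ for some $p$ of zero mean. Taking $\psi=p$ in \eqref{div} and using $|\nabla p|\le C(1+|u|)^{m-1}$, we get
\[
\|u\|_{L^m}^m\le C\int_UG\cdot u\,dx=C\int_U(qp+f\cdot u)\,dx\le C\big(1+\|u\|_{L^m}^{m-1}\big),
\]
which gives the bound. To obtain \eqref{pert}, subtract the two momentum equations, multiply by $u-u'$, and use \eqref{div} with $\psi=p-p'$ together with \eqref{mono} for $c'$ and $\vec a'$. Uniqueness is a special case.
\end{proof}

By \eqref{pert} and dominated convergence, $u\in L^m$ depends continuously on $(c,q)\in L^1\times L^m$. For measurable $c:Q\to[0,1]$, we denote by $u[c]$ the measurable field obtained from Lemma \ref{elliptic} at almost every time. Then
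\begin{equation}\label{ucont}
c_k\to c\ \text{ a.e. in }Q\quad\Longrightarrow\quad u[c_k]\to u[c]\ \text{ in }L^m(Q_T)\text{ for all }T.
\end{equation}
With $u=u[c]$ we associate the weight $\omega=1+|u|$ and the linear problem
\begin{equation}\label{lin}
\phi z_t+u\cdot\nabla z-\nabla\cdot\big(D(x,u)\nabla z\big)=q_I(\hat c-z),\qquad D\nabla z\cdot\nu=0,\qquad z(\cdot,0)=c_0 .
\end{equation}

\begin{definition}\label{weak}
A measurable $z:Q\to[0,1]$ is a \emph{weak solution of \eqref{lin}} if $\sqrt\omega\,\nabla z\in L^2(Q_T)$ for all $T$, and
\begin{equation}\label{weakform}
\iint_Q\big(-\phi z\psi_t+D(x,u)\nabla z\cdot\nabla\psi+\psi\,u\cdot\nabla z-q_I(\hat c-z)\psi\big)dx\,dt=\int_U\phi c_0\psi(\cdot,0)\,dx
\end{equation}
for all Lipschitz $\psi$ on $\bar Q$ with bounded support. We call $c$ a \emph{weak solution of the IBVP} if $z=c$ is a weak solution of \eqref{lin} with $u=u[c]$.
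\end{definition}

The next lemma is the weighted parabolic embedding, in the form we need.

\begin{lemma}[cf. \cite{HKP}, Lemma 2.4]\label{embed}
Let $V=r^{-1}(U_r(x_0)-x_0)$ with $x_0\in\bar U$ and $r\le r_U$. For $w>0$ on $V\times(-1,0)$, set
\[
[[\psi]]_w^2=\esssup_{-1<\tau<0}\int_V\psi^2dy+\int_{-1}^0\!\int_Vw|\nabla\psi|^2dy\,d\tau .
\]
Then
\[
\int_{-1}^0\!\int_V|\psi|^{2+\frac2n}dy\,d\tau\le C\Big(1+\esssup_{-1<\tau<0}\|w^{-1}(\tau)\|_{L^n(V)}\Big)[[\psi]]_w^{2+\frac2n}.
\]
\end{lemma}

\begin{proof}
At each time, the Sobolev and H\"older inequalities give
\[
\|\psi\|_{L^{2n/(n-1)}}^2\le C\|\psi\|_{L^2}^2+C\|\nabla\psi\|_{L^{2n/(n+1)}}^2\le C\|\psi\|_{L^2}^2+C\|w^{-1}\|_{L^n}\int_Vw|\nabla\psi|^2dy .
\]
Also $\int_V|\psi|^{2+2/n}dy\le\|\psi\|_{L^{2n/(n-1)}}^2\|\psi\|_{L^2}^{2/n}$. Combine the two and integrate in $\tau$.
\end{proof}

Finally, we record three classical regularity results.

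\begin{lemma}\label{known}
{\rm (i) (\cite{DiB,Lewis})} There are $C_0>0$ and $\gamma_0\in(0,1)$, depending only on $n$ and $m$, with the following property. If $h\in W^{1,\sigma}(B_r(x_0))$ and $v=-|\nabla h|^{\sigma-2}\nabla h$ is divergence-free, then
\[
|v(x)-v(x_0)|\le C_0\big(|x-x_0|/r\big)^{\gamma_0}\av{|v|^m}_{B_r(x_0)}^{1/m}\quad\text{for }x\in B_{r/2}(x_0).
\]

{\rm (ii) (\cite[Theorem 2]{Lie88})} Let $\mathcal A(x,\xi)$ be $C^1$ in $\xi$ with symmetric derivative. Suppose that $|\mathcal A(x,0)|\le\Lambda$ and
\begin{gather*}
\Lambda^{-1}(1+|\xi|)^{\sigma-2}I\le\partial_\xi\mathcal A(x,\xi)\le\Lambda(1+|\xi|)^{\sigma-2}I,\\
|\mathcal A(x,\xi)-\mathcal A(x',\xi)|\le\Lambda(1+|\xi|)^{\sigma-1}|x-x'|^\beta .
\end{gather*}
Let $p\in W^{1,\sigma}(U)$ be a weak solution of $-\nabla\cdot\mathcal A(x,\nabla p)=q$ with $\mathcal A\cdot\nu=0$ on $\Gamma$, where $|p|,|q|\le\Lambda$. Then $\nabla p$ is H\"older continuous on $\bar U$, with exponent and norm controlled by $n,U,\sigma,\beta,\Lambda$.

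{\rm (iii) (\cite{Lie87})} Let $0<\rho\le r_U$. On $\bar U\times[t_0-\rho^2,t_0]$, let $A$ be uniformly elliptic and H\"older continuous, and let $b,F$ be bounded. Let $z$ be a bounded weak solution of $z_t-\nabla\cdot(A\nabla z)+b\cdot\nabla z=F$ with $A\nabla z\cdot\nu=0$ on $\Gamma$. Then $\nabla z$ is H\"older continuous on $\bar U\times[t_0-\rho^2/2,t_0]$, with exponent and norm controlled by these data, $\rho$ and $\sup|z|$. Moreover,
\[
|\nabla z(x,t_0)|\le C\Big(\rho^{-1}\osc_{U_\rho(x)\times(t_0-\rho^2,t_0)}z+\rho\|F\|_{L^\infty}\Big),
\]
where $C$ depends only on $U$ and the bounds for $A$ and $b$.
\end{lemma}

Part (i) is usually stated for $\nabla h$. The form above follows because the map $\xi\mapsto|\xi|^{\sigma-2}\xi$ is H\"older continuous on $\R^n$ with exponent $\sigma-1$.

\section{Estimates of solutions}\label{estimates}

In the first two subsections $c$ is an arbitrary measurable function with values in $[0,1]$. It need not solve any equation, and no estimate depends on its regularity unless we say so. This is what breaks the circle described in the Introduction.

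\subsection{Estimates for velocity}\label{velsec}

Here time is fixed and $(u,p)$ is given by Lemma \ref{elliptic}.

\begin{proposition}\label{weight}
Assume \eqref{LC}. For every measurable $c:U\to[0,1]$, the weight $\omega=1+|u|$ satisfies
\begin{equation}\label{W}
\av{\omega^s}_{U_r(x)}\av{\omega^{-s}}_{U_r(x)}\le C\quad\text{for all }x\in\bar U,\ r>0,\qquad\text{and}\qquad\|\omega\|_{L^s(U)}\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps_1=\eps_1(n,s)$ be as in Lemma \ref{JS}, and put $\eps=\min\{1/8,\ \eps_1/(4n^{n/2})\}$. Choose first $\theta\in(0,1/2]$ and then $\delta_0>0$ so that
\begin{equation}\label{choice}
5C_0\theta^{\gamma_0}\le\frac\eps2,\qquad 4\theta^{-2n/m}\delta_0^{1/m}\le\frac\eps2,\qquad 3\delta_0\le2^{-m}.
\end{equation}
These numbers depend only on $n$ and $\alpha_N$.

\emph{Step 1: reflection.} Write $U^d=\{x:\operatorname{dist}(x,U)<d\}$, and let $r_0\in(0,r_U]$ be small. Define $\mathcal R$ on $U^{2r_0}$ to be the identity on $\bar U$ and the reflection across $\Gamma$ along normal lines outside $\bar U$. Let $J=D\mathcal R$. Extend $p$, $u$ and $q$ to $U^{2r_0}$ by
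\[
p\circ\mathcal R,\qquad |\det J|\,J^{-1}(u\circ\mathcal R),\qquad |\det J|\,(q\circ\mathcal R),
\]
and keep the same names. Given $\psi\in W_0^{1,\sigma}(U^{2r_0})$, apply \eqref{div} to $\psi|_U$ and to the reflection of the exterior part of $\psi$. After a change of variables, the sum of the two identities is
\begin{equation}\label{divext}
\int u\cdot\nabla\psi\,dx=-\int q\psi\,dx .
\end{equation}

Let $a(x)=a_N(\mathcal Rx,0)$. By \eqref{LC} we have $|a_N(x,c)-a(x)|\le\delta_0a(x)$ in $U$. Young's inequality, applied to the terms of lower degree, then gives
\[
\big|\nabla p+a|u|^{m-2}u\big|\le2\delta_0a|u|^{m-1}+C\quad\text{a.e. in }U.
\]
Outside $U$, both $J^T$ and $|\det J|J^{-1}$ differ by at most $Cr_0$ from the orthogonal matrix $I-2\nu\otimes\nu$, with $\nu$ taken at the nearest point of $\Gamma$. Also, $a$ is Lipschitz and bounded below. We can therefore fix $r_0$, depending only on the structure, so that for every $x_0\in U^{r_0}$,
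\begin{equation}\label{E}
E:=\frac{\nabla p}{a(x_0)}+|u|^{m-2}u\quad\text{satisfies}\quad|E|\le3\delta_0|u|^{m-1}+C\quad\text{a.e. in }B_{r_0}(x_0).
\end{equation}

\emph{Step 2: comparison.} Fix $x_0\in U^{r_0}$ and $r\le r_0$. All balls below are centered at $x_0$. Let $h$ minimize $\int_{B_r}|\nabla h|^\sigma dx$ subject to $\psi:=p/a(x_0)-h\in W_0^{1,\sigma}(B_r)$. Then $v=-|\nabla h|^{\sigma-2}\nabla h$ is divergence-free, and
\[
|u|^{m-2}u-|v|^{m-2}v=E-\nabla\psi .
\]
Multiply this by $u-v$ and use \eqref{mono0} and \eqref{divext}:
\[
2^{2-m}\int_{B_r}|u-v|^mdx\le\int_{B_r}E\cdot(u-v)\,dx+\int_{B_r}q\psi\,dx .
\]
By Poincar\'e's inequality, the last integral is at most
\[
C\int_{B_r}|\nabla\psi|\,dx\le C\int_{B_r}\big(1+|u|^{m-1}+|u-v|^{m-1}\big)dx .
\]
Now use \eqref{E} together with the two inequalities
\begin{gather*}
3\delta_0|u|^{m-1}|u-v|\le3\delta_0|u|^m+2^{-m}|u-v|^m,\\
C\big(1+|u|^{m-1}+|u-v|+|u-v|^{m-1}\big)\le\delta_0|u|^m+2^{-m}|u-v|^m+C'.
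\end{gather*}
After absorbing the terms with $|u-v|^m$, we obtain a structural constant $C_1$ with
\begin{equation}\label{comp}
\av{|u-v|^m}_{B_r}\le2^{m+1}\delta_0\av{|u|^m}_{B_r}+C_1 .
\end{equation}

By Lemma \ref{elliptic} there is a structural constant $K\ge1$ such that $\delta_0K^m\ge C_1$ and $\av{|u|^m}_{B_{r_0}}\le K^m$ for all $x_0$. Define
\[
W(r)=K+\av{|u|^m}_{B_r}^{1/m}.
\]
Then \eqref{comp} gives $\av{|u-v|^m}_{B_r}^{1/m}\le4\delta_0^{1/m}W(r)$, and so $\av{|v|^m}_{B_r}^{1/m}\le5W(r)$. Put $\xi_r=v(x_0)$. By Lemma \ref{known}(i) and \eqref{choice}, for all $\rho\in[\theta^2r,\theta r]$,
\begin{equation}\label{excess}
\av{|u-\xi_r|^m}_{B_\rho}^{1/m}\le\big(4\theta^{-2n/m}\delta_0^{1/m}+5C_0\theta^{\gamma_0}\big)W(r)\le\eps W(r).
\end{equation}

\emph{Step 3: $W$ never drops quickly.} Let $\ell_r=K+|\xi_r|$. By \eqref{excess},
\begin{equation}\label{Wl}
|W(\rho)-\ell_r|\le\eps W(r)\quad\text{for }\rho\in[\theta^2r,\theta r].
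\end{equation}
We claim that $W(\theta r)\ge W(r)/2$ for every $r=\theta^kr_0$, $k\ge0$. For $k=0$ this holds because $W(\theta r_0)\ge K\ge W(r_0)/2$. If it holds for $r$, then \eqref{Wl} gives
\[
W(\theta^2r)\ge W(\theta r)-2\eps W(r)\ge(1-4\eps)W(\theta r)\ge W(\theta r)/2 ,
\]
which is the claim for $\theta r$.

For these radii it follows that $\ell_r\ge(\frac12-\eps)W(r)\ge W(r)/4$. Put $\Omega=K+|u|$. By \eqref{excess}, for every $x_0\in U^{r_0}$ and every $\rho\le\theta r_0$ there is $\ell>0$ such that
\begin{equation}\label{GR}
\av{|\Omega-\ell|}_{B_\rho(x_0)}\le4\eps\ell .
\end{equation}

\emph{Step 4: conclusion.} Let $x\in\bar U$ and $r\le r_1:=\theta r_0/\sqrt n$. Let $P_0$ be the cube with center $x$ and side $2r$. The ball circumscribed about any subcube $P\subset P_0$ satisfies \eqref{GR} and has volume at most $n^{n/2}|P|$. Hence $\av{|\Omega-\ell|}_P\le\eps_1\ell$, and Lemma \ref{JS} gives $\av{\Omega^s}_{P_0}\av{\Omega^{-s}}_{P_0}\le81$. Since $\omega\le\Omega\le K\omega$ and $|U_r(x)|\ge|P_0|/C$, the first inequality in \eqref{W} holds for $r\le r_1$.

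By Jensen's inequality, this implies $\av{\omega^s}_{U_{r_1}(x)}\le C\av{\omega}_{U_{r_1}(x)}^s\le C$. A finite covering gives $\|\omega\|_{L^s(U)}\le C$. This bound and $\omega\ge1$ yield the first inequality for $r>r_1$ as well.
\end{proof}

\begin{corollary}\label{uholder}
Assume \eqref{LC}, and let $\|c\|_{C^\beta(\bar U)}\le M$ for some $\beta\in(0,1)$. Then $p$, $\nabla p$ and $u$ are H\"older continuous on $\bar U$, with exponent and norms controlled by $\beta$, $M$ and the structure.
\end{corollary}

\begin{proof}
Since $|\nabla p|\le C\omega^{m-1}$ and $s/(m-1)>n$, estimate \eqref{W} gives $\|p\|_{L^\infty}\le C$. We have $u=-\mathcal A(x,\nabla p)$, where $v=\mathcal A(x,\xi)$ is defined by
\[
G(x,c(x),v)=\xi-f(x,c(x)).
\]
Here $1+|v|$ is comparable to $(1+|\xi|)^{\sigma-1}$. The matrix $\partial_vG$ is continuous and symmetric, with eigenvalues between $g$ and $(1+\alpha_N)g$. Thus $\partial_\xi\mathcal A$ is comparable to $(1+|v|)^{2-m}I$, that is, to $(1+|\xi|)^{\sigma-2}I$. By (A1) and \eqref{mono},
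\[
|\mathcal A(x,\xi)-\mathcal A(x',\xi)|\le C(1+M)(1+|v|)|x-x'|^\beta .
\]
So Lemma \ref{known}(ii) applies.
\end{proof}

\subsection{Estimates for concentration}\label{consec}

We begin with an estimate at a single scale. Fix $x_0\in\bar U$ and $r\le r_U$. Use the variable $y=(x-x_0)/r$ and the sets $V_\rho=r^{-1}(U_{\rho r}(x_0)-x_0)$. Choose a structural constant $\kappa\in[1/2,1)$ so close to $1$ that
\[
(\max\phi)\,|B_1\setminus B_\kappa|\le\tfrac18(\min\phi)\,|V_{1/2}|
\]
for all such $x_0$ and $r$. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_\kappa$. Let $\pi$ be the probability measure on $V_1$ proportional to $\phi\zeta^2dy$. Then $\pi(V_1\setminus V_\kappa)\le1/8$.

Let $w$, $A$, $b$ be bounded and measurable on $V_1\times(-1,0)$, with $A$ symmetric and $\inf w>0$. Suppose that
\begin{equation}\label{coef}
d_0^{-1}wI\le A\le d_0wI,\qquad|b|\le w,\qquad\|w(\tau)\|_{L^s(V_1)}+\|w^{-1}(\tau)\|_{L^s(V_1)}\le\Lambda\quad\text{for a.e. }\tau .
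\end{equation}
A \emph{supersolution} is a function $\varphi\in C([-1,0];L^2(V_1))\cap L^2(-1,0;H^1(V_1))$ which satisfies
\[
\phi\varphi_\tau+b\cdot\nabla\varphi-\nabla\cdot(A\nabla\varphi)\ge0
\]
weakly, against all nonnegative test functions that vanish near $\partial B_1$. These need not vanish on the image of $\Gamma$. The pointwise bounds on $w$ serve only to justify, by Steklov averaging, the test functions used below.

\begin{lemma}\label{growth}
There is $\eta_0\in(0,1)$, depending only on $\Lambda$ and the structure, with the following property. If $\varphi$ is a supersolution with $0\le\varphi\le2$ and $\pi\{\varphi(\cdot,-1)\ge1/4\}\ge1/2$, then
\[
\varphi\ge\eta_0\quad\text{a.e. in }V_{1/4}\times(-1/2,0).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We use the logarithmic estimate of Nash \cite{Nash} and Moser \cite{Moser}. For $\eta\in(0,1)$, let
\[
L=\ln\frac3\eta,\qquad Z=\ln\frac3{\varphi+\eta}\in[0,L].
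\]
Test with $\zeta^2/(\varphi+\eta)$ and apply Cauchy's inequality. For every $\tau\in[-1,0]$,
\[
\int Z(\tau)\,d\pi+\frac1C\int_{-1}^\tau\!\int_{V_1}w|\nabla Z|^2\zeta^2
\le\int Z(-1)\,d\pi+C\int_{-1}^0\!\int_{V_1}w\le\frac L2+C .
\]
In the last step we used that $Z(-1)\le\ln12$ on a set of $\pi$-measure at least $1/2$. If $L$ is large, Chebyshev's inequality gives $\pi\{Z(\tau)>3L/4\}\le3/4$. So, at each time, the set $V_\kappa\cap\{Z(\tau)\le3L/4\}$ has $\pi$-measure at least $1/8$, and hence Lebesgue measure at least $1/C$. Poincar\'e's inequality on $V_\kappa$ now yields
\[
\int_{-1}^0\!\int_{V_\kappa}\big(Z-\tfrac34L\big)_+\le C\int_{-1}^0\!\int_{V_\kappa}|\nabla Z|
\le C\Big(\iint w|\nabla Z|^2\zeta^2\Big)^{\frac12}\Big(\iint w^{-1}\Big)^{\frac12}\le C\sqrt L .
\]
Where $\varphi<\eta$ we have $Z>L-\ln2\ge7L/8$. Therefore
\begin{equation}\label{Y0}
\big|\{\varphi<\eta\}\cap\big(V_{1/2}\times(-1,0)\big)\big|\le CL^{-1/2}.
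\end{equation}

\emph{Step 2.} For $i\ge0$, set
\[
k_i=\frac\eta2(1+2^{-i}),\qquad\rho_i=\frac14(1+2^{-i}),\qquad\tau_i=-\frac12(1+2^{-i}).
\]
Let $S_i=\{\varphi<k_i\}\cap(V_{\rho_i}\times(\tau_i,0))$ and $Y_i=|S_i|$. Take a cut-off function $\zeta_i$ which equals $1$ on $B_{\rho_{i+1}}\times(\tau_{i+1},0)$, vanishes outside $B_{\rho_i}\times(\tau_i,0]$, and satisfies $|\nabla\zeta_i|^2+|\partial_\tau\zeta_i|\le C4^i$. Put $\psi_i=(k_i-\varphi)_+\zeta_i$. Testing with $\psi_i\zeta_i$, and using $(k_i-\varphi)_+\le\eta$ and \eqref{coef}, we find
\[
[[\psi_i]]_w^2\le C4^i\eta^2\iint_{S_i}(1+w)\le C4^i\eta^2\,Y_i^{1-1/s}.
\]
On $S_{i+1}$ we have $\psi_i\ge2^{-i-2}\eta$. Lemma \ref{embed} thus gives
\[
Y_{i+1}\le C\,64^i\,Y_i^{(1-1/s)(1+1/n)},
\]
with $C$ independent of $\eta$. The exponent exceeds $1$ because $s>n+1$. By \eqref{Y0} and Lemma \ref{fast}, we can fix $\eta$ so small that $Y_i\to0$. The assertion follows with $\eta_0=\eta/2$.
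\end{proof}

If $u$ is bounded, then \eqref{lin} is uniformly parabolic and has a unique solution $z\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for every $T$; see \cite[Chapter III]{LSU}. By the maximum principle, $0\le z\le1$. Testing with $z$ and using \eqref{div}, we get
\begin{equation}\label{energy}
\iint_{Q_T}\omega|\nabla z|^2dx\,dt\le C(1+T).
\end{equation}
The next estimates do not involve $\sup|u|$.

\begin{proposition}\label{holder}
Assume \eqref{LC}, and suppose that $u=u[c]$ is bounded. There is a structural exponent $\beta\in(0,1)$ such that the solution of \eqref{lin} satisfies
\begin{equation}\label{H1}
\|z\|_{C^\beta(\bar U\times[t_*,\infty))}\le C(t_*)\quad\text{for all }t_*>0.
\end{equation}
If $c_0\in C^{\beta_0}(\bar U)$, then also
\begin{equation}\label{H2}
\|z\|_{C^\beta(\bar Q)}\le C\big(1+\|c_0\|_{C^{\beta_0}}\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x_0\in\bar U$ and $t_0>0$, and write $U_r=U_r(x_0)$ for $r\le r_U$.

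\emph{Step 1: cylinders.} Let $\lambda_r(t)=\av{\omega(t)}_{U_r}$. By \eqref{W} and Jensen's inequality, for a.e.\ $t$,
\begin{equation}\label{means}
C^{-1}\av{\omega^s}_{U_r}^{1/s}\le\av{\omega^{-s}}_{U_r}^{-1/s}\le\lambda_r\le\av{\omega^s}_{U_r}^{1/s}.
\end{equation}
For $\theta\in(0,1)$ we have $\av{\omega^{-s}}_{U_{\theta r}}\le C\theta^{-n}\av{\omega^{-s}}_{U_r}$. Since $n/s\le1$, it follows from \eqref{means} and \eqref{W} that
\begin{equation}\label{lam}
\lambda_{\theta r}\ge C_2^{-1}\theta\lambda_r,\qquad1\le\lambda_r\le C_2/r,
\end{equation}
with a structural constant $C_2\ge2$.

Let $t_r$ be the smallest $t\in[0,t_0]$ for which $\int_t^{t_0}\lambda_r\le r^2$, and let $\mathcal C_r=U_r\times(t_r,t_0)$. By \eqref{lam},
\begin{equation}\label{height}
\min\{t_0,\ r^3/C_2\}\le t_0-t_r\le r^2 .
\end{equation}
For the rest of this proof, $\theta=1/(2C_2)\le1/4$. Then
\begin{equation}\label{nest}
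\int_{t_{\theta r}}^{t_0}\lambda_r\,dt\le\frac{C_2}\theta\int_{t_{\theta r}}^{t_0}\lambda_{\theta r}\,dt\le C_2\theta r^2=\frac{r^2}2 .
\end{equation}

\emph{Step 2: change of time.} On $\mathcal C_r$ we use the bi-Lipschitz change of variables
\[
y=\frac{x-x_0}r,\qquad\tau=-\frac1{r^2}\int_t^{t_0}\lambda_r(t')\,dt' .
\]
It maps $\mathcal C_r$ onto $V_1\times(-\tau_*,0)$, where $\tau_*\le1$, and $\tau_*=1$ if $t_r>0$. By \eqref{nest}, $\mathcal C_{\theta r}$ is contained in $\mathcal C_r$ and is mapped into $V_{1/4}\times(-1/2,0)$. After multiplication by $r^2/\lambda_r$, the left-hand side of \eqref{lin} becomes $\phi z_\tau+b\cdot\nabla_yz-\nabla_y\cdot(A\nabla_yz)$, with
\[
A=\frac{D(x,u)}{\lambda_r},\qquad b=\frac{ru}{\lambda_r}.
\]
By \eqref{means}, these coefficients satisfy \eqref{coef} with $w=\omega/\lambda_r$ and a structural constant $\Lambda$.

\emph{Step 3: decay of the oscillation.} Let $M^+$ and $M^-$ be the essential supremum and infimum of $z$ on $\mathcal C_r$. Let $o(r)=M^+-M^-$ and $F_0=\|q_I/\phi\|_{L^\infty}$. Put
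\[
e(r)=F_0r^2\ \text{ if }t_r>0,\qquad e(r)=F_0r^2+2\osc_{U_r}c_0\ \text{ if }t_r=0 .
\]
We claim that
\begin{equation}\label{decay}
o(\theta r)\le(1-\eta_0)\,o(r)+e(r).
\end{equation}
This is clear if $o(r)\le e(r)$, so suppose that $o(r)>e(r)$. In the new variables, the functions
\[
\varphi^+=\frac{M^+-z+F_0(t-t_r)}{o(r)},\qquad\varphi^-=\frac{z-M^-+F_0(t-t_r)}{o(r)}
\]
are supersolutions for $-\tau_*<\tau<0$. They take values in $[0,2]$ by \eqref{height}, and their sum is $1$ at $t=t_r$.

If $t_r>0$, one of them is at least $1/2$ at $\tau=-1$ on a set of $\pi$-measure at least $1/2$. Lemma \ref{growth} applies to it.

If $t_r=0$, their initial values have oscillation less than $1/2$. So one of them, say $\varphi$, is initially at least $1/4$ a.e.\ in $V_1$. Extend $\min\{\varphi,1/4\}$ by the constant $1/4$ for $-1\le\tau\le-\tau_*$, and take $w=1$, $A=I$, $b=0$ there. The result is a supersolution on $V_1\times(-1,0)$, and Lemma \ref{growth} applies again.

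In both cases, one of $\varphi^\pm$ is at least $\eta_0$ on $\mathcal C_{\theta r}$. This proves \eqref{decay}.

\emph{Step 4: iteration.} Choose $\beta_1\in(0,\beta_0)$ with $\theta^{\beta_1}>1-\eta_0$. If $t_0\ge t_*$ and $r\le R:=\min\{r_U,\sqrt{t_*}/2\}$, then $t_r>0$. Iterating \eqref{decay} gives $o(\theta^kR)\le C\theta^{k\beta_1}$. If $c_0\in C^{\beta_0}$, then $e(r)\le C(1+\|c_0\|_{C^{\beta_0}})r^{\beta_0}$ for all $t_0$ and $r$, and so
\[
o(\theta^kr_U)\le C\big(1+\|c_0\|_{C^{\beta_0}}\big)\theta^{k\beta_1}.
\]
The point $(x_0,t_0)$ was arbitrary. In view of the lower bound in \eqref{height}, estimates \eqref{H1} and \eqref{H2} follow with $\beta=\beta_1/3$.
\end{proof}

To transfer these bounds to all weak solutions, we need uniqueness for \eqref{lin} when $u$ is unbounded. This is a second use of the weight property.

\begin{lemma}\label{linuniq}
Assume \eqref{LC}. For every measurable $c:Q\to[0,1]$, problem \eqref{lin} has at most one weak solution.
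\end{lemma}

\begin{proof}
Let $z$ be the difference of two weak solutions, and set
\[
\mathcal B_t(z,\psi)=\int_U\big(D(x,u)\nabla z\cdot\nabla\psi+\psi\,u\cdot\nabla z+q_Iz\psi\big)dx .
\]
For Lipschitz $\psi=\psi(x)$, identity \eqref{weakform} shows that $\int_U\phi z\psi\,dx$ agrees for a.e.\ $t$ with an absolutely continuous function. This function vanishes at $t=0$ and has derivative $-\mathcal B_t(z,\psi)$.

Let $\eps\le r_U/5$, and let $\{x_i\}$ be a maximal $\eps$-separated subset of $\bar U$. Take a Lipschitz partition of unity $\{\chi_i\}$ on $\bar U$ such that $\chi_i$ is supported in $B_{2\eps}(x_i)$, $|\nabla\chi_i|\le C/\eps$, and $m_i:=\int_U\phi\chi_i\,dx\ge\eps^n/C$. Define
\[
z_i(t)=\frac1{m_i}\int_U\phi z\chi_i\,dx,\qquad z^\eps=\sum_iz_i\chi_i .
\]
Then $\frac12\frac d{dt}\sum_im_iz_i^2=-\mathcal B_t(z,z^\eps)$, and hence
\begin{equation}\label{Beps}
\int_0^T\mathcal B_t(z,z^\eps)\,dt\le0 .
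\end{equation}

Let $E_j=U_{5\eps}(x_j)$. On $U_\eps(x_j)$ we have $\nabla z^\eps=\sum_i(z_i-\av z_{E_j})\nabla\chi_i$, so $|\nabla z^\eps|\le C\av{|\nabla z|}_{E_j}$ by Poincar\'e's inequality. The Cauchy--Schwarz inequality and \eqref{W} give
\[
\int_{U_\eps(x_j)}\omega|\nabla z^\eps|^2dx\le C\av\omega_{E_j}\av{\omega^{-1}}_{E_j}\int_{E_j}\omega|\nabla z|^2dx\le C\int_{E_j}\omega|\nabla z|^2dx .
\]
The sets $U_\eps(x_j)$ cover $U$, and the sets $E_j$ have bounded overlap. Thus $\sqrt\omega\,\nabla z^\eps$ is bounded in $L^2(Q_T)$. Moreover, $|z^\eps|\le1$ and $z^\eps\to z$ in $L^2(Q_T)$ as $\eps\to0$. It follows that $\sqrt\omega\,\nabla z^\eps\rightharpoonup\sqrt\omega\,\nabla z$ and $\sqrt\omega\,z^\eps\to\sqrt\omega\,z$ in $L^2(Q_T)$. Pass to the limit in \eqref{Beps}, and use \eqref{div} with $\psi=z^2/2$:
\[
\iint_{Q_T}\Big(D(x,u)\nabla z\cdot\nabla z+\tfrac12(q_I+q_P)z^2\Big)dx\,dt=\int_0^T\mathcal B_t(z,z)\,dt\le0 .
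\]
So $\nabla z=0$ and $q_Iz=0$. The choice $\psi=1$ then gives $\int_U\phi z\,dx=0$, and $z=0$ because $U$ is connected.
\end{proof}

Let $\mathcal X$ be the set of measurable functions $Q\to[0,1]$. It is a closed convex subset of $L^2(Q,e^{-t}dx\,dt)$.

\begin{proposition}\label{map}
Assume \eqref{LC}. For every $c\in\mathcal X$, problem \eqref{lin} has exactly one weak solution $z=\mathcal Tc$. It satisfies \eqref{energy} and \eqref{H1}, and also \eqref{H2} if $c_0\in C^{\beta_0}(\bar U)$. The map $\mathcal T:\mathcal X\to\mathcal X$ is continuous and has relatively compact range.
\end{proposition}

\begin{proof}
Take Lipschitz functions $c_k\in\mathcal X$ converging to $c$ a.e. By Corollary \ref{uholder}, each $u_k=u[c_k]$ is bounded. The corresponding solutions $z_k$ therefore satisfy the stated estimates, uniformly in $k$. Along a subsequence, $z_k\to z$ locally uniformly on $\bar U\times(0,\infty)$, and $\nabla z_k\rightharpoonup\nabla z$ in $L^2(Q_T)$ for all $T$.

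By \eqref{ucont} and (A2), the functions $u_k$, $D(x,u_k)$ and $(1+|u_k|)^{1/2}$ converge strongly in $L^2(Q_T)$. Hence \eqref{weakform} and the estimates pass to the limit. Uniqueness is Lemma \ref{linuniq}.

The same limit argument applies to $z_k=\mathcal Tc_k$ for any a.e.\ convergent sequence $c_k$ in $\mathcal X$. Together with uniqueness, it shows that $\mathcal T$ is continuous. Compactness follows from \eqref{H1} and $0\le z\le1$.
\end{proof}

\subsection{Estimates for concentration's gradient}\label{gradsec}

We return to the nonlinear problem.

\begin{theorem}\label{main}
Assume \eqref{LC}.

{\rm (i)} For every measurable $c_0:U\to[0,1]$, the IBVP \eqref{flow}--\eqref{BC} has a weak solution.

{\rm (ii)} For each $t_*>0$ there are $\gamma\in(0,1)$ and $C>0$, depending only on $t_*$ and the structure, such that every weak solution satisfies
\begin{equation}\label{main1}
\|(c,\nabla c,u,\nabla p)\|_{C^\gamma(\bar U\times[t_*,\infty))}\le C .
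\end{equation}

{\rm (iii)} If $\|c_0\|_{C^{\beta_0}(\bar U)}\le M$, there are $\gamma\in(0,1)$ and $C>0$, depending only on $M$ and the structure, such that every weak solution satisfies
\begin{equation}\label{main2}
\|(c,u,\nabla p)\|_{C^\gamma(\bar Q)}\le C,\qquad\|\nabla c(t)\|_{L^\infty}\le C\big(1+t^{\frac{\gamma-1}2}\big)\quad\text{for all }t>0 .
\end{equation}
\end{theorem}

\begin{proof}
(i) The weak solutions are exactly the fixed points of $\mathcal T$. One exists by Proposition \ref{map} and Schauder's theorem.

(ii) and (iii). Let $I=[t_*/2,\infty)$ in case (ii), and $I=[0,\infty)$ in case (iii). Constants may now depend on $t_*$ or $M$, respectively. Since $c=\mathcal Tc$, Proposition \ref{map} bounds $c$ in $C^\beta(\bar U\times I)$. Corollary \ref{uholder} then bounds $p(t)$ and $u(t)$ in $C^{\beta'}(\bar U)$ for some $\beta'>0$, uniformly for $t\in I$. By \eqref{pert}, for $t,t'\in I$,
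\[
\|u(t)-u(t')\|_{L^2}^2\le C\|q(t)-q(t')\|_{L^1}+C\|c(t)-c(t')\|_{L^\infty}\le C|t-t'|^\beta .
\]
The interpolation inequality
\begin{equation}\label{interp}
\|\psi\|_{L^\infty}\le C\|\psi\|_{L^2}^{\frac{2\beta'}{n+2\beta'}}\|\psi\|_{C^{\beta'}}^{\frac n{n+2\beta'}}
\end{equation}
shows that $u$ is uniformly H\"older continuous on $\bar U\times I$. The same then holds for $\nabla p=f-G(x,c,u)$ and for $D=D(x,u)$.

Dividing \eqref{conc} by $\phi$, we obtain
\[
c_t-\nabla\cdot\big(\phi^{-1}D\nabla c\big)+\big(\phi^{-1}u-\phi^{-2}D\nabla\phi\big)\cdot\nabla c=\phi^{-1}q_I(\hat c-c).
\]
This equation meets the hypotheses of Lemma \ref{known}(iii), uniformly on $\bar U\times I$. Applying that lemma with $\rho=\min\{r_U,\sqrt{t_*/2}\}$ at each $t_0\ge t_*$ gives \eqref{main1}. In case (iii), apply it with $\rho=\min\{r_U,\sqrt{t_0}\}$. The oscillation of $c$ on $U_\rho(x)\times(t_0-\rho^2,t_0)$ is at most $C\rho^\beta$, so $\|\nabla c(t_0)\|_{L^\infty}\le C\rho^{\beta-1}$. This proves \eqref{main2}.
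\end{proof}

\section{Dependence on the data and the Forchheimer polynomial}\label{depend}

Let $c$ and $c'$ be weak solutions for the data $(c_0,q_I,q_P,\hat c,\vec a)$ and $(c_0',q_I',q_P',\hat c',\vec a')$, with the same $\phi$, $D$, $f$ and exponents $\alpha_j$. Suppose that both sets of data satisfy (A1)--(A3) and \eqref{LC}, and that $\|c_0\|_{C^{\beta_0}},\|c_0'\|_{C^{\beta_0}}\le M$. Constants in this section also depend on $M$. Define
\[
\mathcal E_T=\|\vec a-\vec a'\|_{L^\infty}+\esssup_{0<t<T}\big(\|q_I-q_I'\|_{L^2}+\|q_P-q_P'\|_{L^2}+\|\hat c-\hat c'\|_{L^2}\big).
\]

\begin{theorem}\label{stab}
Let $Z=(c-c',\,u-u',\,\nabla p-\nabla p')$. There are $C>0$ and $\vartheta\in(0,1)$ such that, for all $T>0$,
\begin{gather}
\sup_{[0,T]}\|Z\|_{L^2}+\|\nabla(c-c')\|_{L^2(Q_T)}\le Ce^{CT}\big(\|c_0-c_0'\|_{L^2}+\mathcal E_T\big),\label{S1}\\
\sup_{[0,T]}\|Z\|_{L^\infty}\le Ce^{CT}\big(\|c_0-c_0'\|_{L^2}+\mathcal E_T\big)^\vartheta .\label{S2}
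\end{gather}
In particular, under \eqref{LC} the weak solution with initial datum in $C^{\beta_0}(\bar U)$ is unique.
\end{theorem}

\begin{proof}
Put $z=c-c'$. By Theorem \ref{main}(iii), $u$ and $u'$ are bounded. The momentum equations therefore give
\[
|\nabla p-\nabla p'|\le C\big(|u-u'|+|z|+\|\vec a-\vec a'\|_{L^\infty}\big).
\]
Insert this in \eqref{pert}, and use the inequalities of Poincar\'e and Cauchy. For $t\le T$ we get
\begin{equation}\label{S0}
\|u-u'\|_{L^2}+\|\nabla p-\nabla p'\|_{L^2}\le C\big(\|z\|_{L^2}+\mathcal E_T\big).
\end{equation}
The function $z$ is a weak solution, with zero total flux on $\Gamma$, of the uniformly parabolic equation
\begin{multline*}
\phi z_t+u'\cdot\nabla z-\nabla\cdot\big(D(x,u')\nabla z\big)+q_I'z
=\nabla\cdot\big((D(x,u)-D(x,u'))\nabla c\big)\\
-(u-u')\cdot\nabla c+(q_I-q_I')(\hat c-c)+q_I'(\hat c-\hat c').
\end{multline*}
Test it with $z$. By (A2), \eqref{S0} and \eqref{main2},
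\begin{align*}
\frac d{dt}\int_U\phi z^2dx+\frac1C\int_U|\nabla z|^2dx
&\le C\big(1+\|\nabla c\|_{L^\infty}^2\big)\big(\|z\|_{L^2}^2+\mathcal E_T^2\big)\\
&\le C\big(1+t^{\gamma-1}\big)\big(\|z\|_{L^2}^2+\mathcal E_T^2\big).
\end{align*}
Since $\int_0^T(1+t^{\gamma-1})\,dt\le C(1+T)$, Gronwall's inequality and \eqref{S0} give \eqref{S1}. Estimate \eqref{S2} follows from \eqref{S1}, \eqref{main2} and \eqref{interp}.
\end{proof}

The exponent $\beta_0$ in (A3) can always be decreased, so any H\"older exponent is allowed for $c_0$. For the law \eqref{model} we have $N=1$ and $a_1=b_F(x)$, so \eqref{LC} holds automatically. Theorems \ref{main} and \ref{stab} thus give the result announced in the Introduction.

\begin{corollary}
Let $\mu$, $k$, $b_F$, $\phi$ be positive Lipschitz functions, let $\varrho$ be Lipschitz, and assume {\rm (A3)}. In any dimension $n\ge2$, and for any H\"older continuous $c_0:\bar U\to[0,1]$, the miscible displacement problem with the Darcy--Forchheimer law \eqref{model} and the tensor \eqref{BS} has exactly one global weak solution. This solution satisfies \eqref{main1} and \eqref{main2}.
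\end{corollary}

\appendix
\section{Auxiliaries}

\begin{lemma}[cf. \cite{LSU}, Chapter II, Lemma 5.6]\label{fast}
Let $Y_i\ge0$ satisfy $Y_{i+1}\le AB^iY_i^{1+\alpha}$ for $i\ge0$, where $A,\alpha>0$ and $B>1$. If $Y_0\le A^{-1/\alpha}B^{-1/\alpha^2}$, then $Y_i\to0$.
\end{lemma}

The hypothesis of the next lemma is of Gurov--Reshetnyak type. Its proof is the argument of John and Str\"omberg, see \cite{Str}, applied to $\ln\Omega$.

\begin{lemma}\label{JS}
There is $\eps_1=\eps_1(n,s)>0$ with the following property. Let $\Omega>0$ be integrable on a cube $P_0$. Suppose that for each dyadic subcube $P$ of $P_0$, including $P_0$, there is $\ell_P>0$ with $\av{|\Omega-\ell_P|}_P\le\eps_1\ell_P$. Then $\av{\Omega^s}_{P_0}\av{\Omega^{-s}}_{P_0}\le81$.
\end{lemma}

\begin{proof}
Define $\lambda>0$ by $e^{2s\lambda}=3/2$, and let $\eps_1=2^{-n-2}(1-e^{-\lambda})$. Put $h=\ln\Omega$ and $h_P=\ln\ell_P$. By Chebyshev's inequality, the set $E_P=\{x\in P:|h-h_P|>\lambda\}$ has measure at most $2^{-n-2}|P|$.

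Let $P_j$ be the maximal dyadic subcubes of $P$ with $|E_P\cap P_j|>2^{-n-1}|P_j|$. They cover almost all of $E_P$, and $\sum_j|P_j|\le|P|/2$. By maximality, $|E_P\cap P_j|\le|P_j|/2$. So $P_j\setminus(E_P\cup E_{P_j})$ has positive measure, which forces $|h_{P_j}-h_P|\le2\lambda$. Induction on $k$, for all $P$ at once, now gives
\[
\big|\{x\in P:|h-h_P|>(2k+1)\lambda\}\big|\le2^{-k}|P|,\qquad k\ge0 .
\]
Consequently,
\[
\av{e^{s|h-h_{P_0}|}}_{P_0}\le e^{s\lambda}+\sum_{k\ge0}2^{-k}e^{(2k+3)s\lambda}=(3/2)^{1/2}+4\,(3/2)^{3/2}<9 .
\]
Both $\av{(\Omega/\ell_{P_0})^{s}}_{P_0}$ and $\av{(\Omega/\ell_{P_0})^{-s}}_{P_0}$ are therefore less than $9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHI} E. Aulisa, L. Bloshanskaya, L. Hoang and A. Ibragimov, \emph{Analysis of generalized Forchheimer flows of compressible fluids in porous media}, J. Math. Phys. 50 (2009), 103102.

\bibitem{Bear} J. Bear, \emph{Dynamics of Fluids in Porous Media}, Elsevier, New York, 1972.

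\bibitem{CE} Z. Chen and R. Ewing, \emph{Mathematical analysis for reservoir models}, SIAM J. Math. Anal. 30 (1999), 431--453.

\bibitem{CS} F. Chiarenza and R. Serapioni, \emph{A Harnack inequality for degenerate parabolic equations}, Comm. Partial Differential Equations 9 (1984), 719--749.

\bibitem{ChEv} M. Chipot and L. C. Evans, \emph{Linearisation at infinity and Lipschitz estimates for certain problems in the calculus of variations}, Proc. Roy. Soc. Edinburgh Sect. A 102 (1986), 291--303.

\bibitem{CDL} Ph. Cl\'ement, C. J. van Duijn and S. Li, \emph{On a nonlinear elliptic-parabolic partial differential equation system in a two-dimensional groundwater flow problem}, SIAM J. Math. Anal. 23 (1992), 836--851.

\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino (3) 3 (1957), 25--43.

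\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{DM} E. DiBenedetto and J. Manfredi, \emph{On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems}, Amer. J. Math. 115 (1993), 1107--1134.

\bibitem{DT} J. Droniou and K. S. Talbot, \emph{On a miscible displacement model in porous media flow with measure data}, SIAM J. Math. Anal. 46 (2014), 3158--3175.

\bibitem{Feng} X. Feng, \emph{On existence and uniqueness results for a coupled system modeling miscible displacement in porous media}, J. Math. Anal. Appl. 194 (1995), 883--910.

\bibitem{HKP} L. T. Hoang, T. T. Kieu and T. V. Phan, \emph{Properties of generalized Forchheimer flows in porous media}, J. Math. Sci. 202 (2014), 259--332.

\bibitem{KPM} S. Kundu, A. K. Pani and M. Mishra, \emph{Global well-posedness and numerical approximation of a coupled Darcy-convection-diffusion system with exponential nonlinearity}, arXiv:2601.17968.

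\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Lewis} J. L. Lewis, \emph{Regularity of the derivatives of solutions to certain degenerate elliptic equations}, Indiana Univ. Math. J. 32 (1983), 849--858.

\bibitem{LiSun} B. Li and W. Sun, \emph{Regularity of the diffusion-dispersion tensor and error analysis of Galerkin FEMs for a porous medium flow}, SIAM J. Numer. Anal. 53 (2015), 1418--1437.

\bibitem{Lie87} G. M. Lieberman, \emph{H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions}, Ann. Mat. Pura Appl. 148 (1987), 77--99.

\bibitem{Lie88} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{Moser} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

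\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{PanRui} H. Pan and H. Rui, \emph{A mixed element method for Darcy--Forchheimer incompressible miscible displacement problem}, Comput. Methods Appl. Mech. Engrg. 264 (2013), 1--11.

\bibitem{Peaceman} D. W. Peaceman, \emph{Fundamentals of Numerical Reservoir Simulation}, Elsevier, Amsterdam, 1977.

\bibitem{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979), 511--544.

\bibitem{Xu} X. Xu, \emph{Global existence of strong solutions to a groundwater flow problem}, Z. Angew. Math. Phys. 71 (2020), article 127.

\end{thebibliography}

\end{document}
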